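\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumerate}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\late}{V^{\mathrm{late}}}

\title{A Short Proof of Robust Sparsification for Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huang and Sellier introduced the \emph{Density-Constrained Subset} (DCS), a sparsifier for matroid intersection, and proved that it contains a $3/2+\varepsilon$ approximation of the largest common independent set. We give a half-page proof of this theorem. It takes an optimal dual solution for the sparsifier and enlarges it, in each matroid, by the elements whose density exceeds a random threshold. It relies only on Edmonds' min-max formula and on one elementary lemma about densities, which we prove. The resulting ratio for a $(\beta,\beta^-)$-DCS is $1/2+\beta/\beta^-$, slightly better than the original $1/2+\beta/(\beta^--4)$.

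The same lemma gives a short proof that a DCS exists. Moreover, our version of the theorem already includes the robustness needed for one-way communication and random-order streams, so we recover both applications without repeating the argument. In the streaming application we also save a logarithmic factor of memory.
\end{abstract}

\section{Introduction}

Let $\M_1$ and $\M_2$ be matroids on a finite set $V$, with rank functions $r_1$ and $r_2$. For $W\subseteq V$, let $\mu(W)$ be the largest size of a subset of $W$ that is independent in both. The matroid intersection problem asks for a common independent set of size $\mu(V)$. Loops belong to no solution, and as in~\cite{HS} we assume that there are none.

Huang and Sellier~\cite{HS} showed that every instance has a subset of $O(\mu(V)/\varepsilon)$ elements that preserves the optimum within a factor $3/2+\varepsilon$, and continues to do so when further elements arrive. The purpose of this paper is to give a simpler proof of their result.

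\paragraph*{Structural Result for a Matroid Intersection Sparsifier}

The model for their sparsifier is the \emph{Edge-Degree Constrained Subgraph} (EDCS) of Bernstein and Stein~\cite{BS15}. In such a subgraph, the degrees of the two ends of an edge add up to at most $\beta$ if the edge is kept, and to at least $\beta^-$ if it is discarded.

For matroids, degrees are replaced by densities. Given $H\subseteq V$, one repeatedly contracts a densest subset of what remains of $H$, where the density of a set is its size divided by its rank. The \emph{associated density} of an element $v\in V$ is the density of the subset whose contraction first makes $v$ spanned, or $0$ if this never happens (see Section~\ref{sec:decomposition}). We write $\rho_1(v)$ and $\rho_2(v)$ for the associated densities in the two matroids. Both depend on $H$.

\begin{definition}[from~\cite{HS}]\label{def:dcs}
Let $\beta\ge\beta^->0$. A set $H\subseteq V$ is a \emph{$(\beta,\beta^-)$-DCS} if:
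\begin{enumerate}[(i)]
\item $\rho_1(v)+\rho_2(v)\le\beta$ for every $v\in H$;
\item $\rho_1(v)+\rho_2(v)\ge\beta^-$ for every $v\in V\setminus H$.
\end{enumerate}
A set $H$ satisfying (i) has \emph{bounded density $\beta$}. An element of $V\setminus H$ violating (ii) is \emph{$H$-underfull}.
\end{definition}

In~\cite{HS} the parameters are integers with $\beta\ge\beta^-+7$. The main theorem of that paper is the following.

\begin{theorem}[{\cite[Theorem 4]{HS}}]\label{thm:hs}
Let $\varepsilon>0$, and let $\beta,\beta^-$ be integers with $\beta\ge\beta^-+7$ and $(\beta^--4)(1+\varepsilon)\ge\beta$. Then $\mu(V)\le(3/2+\varepsilon)\,\mu(H)$ for every $(\beta,\beta^-)$-DCS $H$.
\end{theorem}

We prove a stronger statement.

\begin{restatable}{theorem}{ratiotheorem}\label{thm:ratio}
Let $\beta\ge\beta^->0$ be real numbers, and let $H\subseteq W\subseteq V$. If $H$ has bounded density $\beta$ and $W$ contains every $H$-underfull element, then
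\[\mu(V)\le\Big(\frac12+\frac{\beta}{\beta^-}\Big)\,\mu(W).\]
\end{restatable}

Theorem~\ref{thm:hs} follows by taking $W=H$, since its hypotheses force $\beta^->4$ and $\beta/\beta^-\le1+\varepsilon$. Like the original proof, ours starts from the min-max formula for matroid intersection.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
Let $W\subseteq V$. Then $\mu(W)\le r_1(C_1)+r_2(C_2)$ whenever $W\subseteq C_1\cup C_2$, and equality holds for some partition $(C_1,C_2)$ of $W$.
\end{theorem}

From an optimal partition of $H$, the proof in~\cite{HS} greedily selects part of an optimal solution. It assigns to the selected elements disjoint blocks of prescribed sizes, cut from the layers of the decomposition, and a majorization inequality shows that there are enough blocks. It then regroups the blocks into a second family and compares sums of squares over the two families. The argument is adapted separately to each application.

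Our proof needs neither the selected elements nor the two families. We add to $C_1$ the elements with large $\rho_1$, and to $C_2$ those with large $\rho_2$, with thresholds coupled so that the enlarged sets cover $V$. By submodularity, the rank of $C_l$ grows by at most the sum of $1/\rho_l(v)$ over the added elements $v$ of $H$. For suitable random thresholds, each element pays for its expected contribution out of its share of the rank of the other set $C_{3-l}$.

We also shorten the proof that a DCS exists (Theorem~\ref{thm:construction}). The original proof tracks how the whole decomposition reacts to an insertion or a deletion. We only need to follow the density of the element concerned and the sum of the densities over $H$.

\paragraph*{Application to One-Way Communication}

Here $V$ is split into a part $V_A$ held by Alice and a part $V_B$ held by Bob. After one message from Alice, Bob must output a common independent set. Theorem~\ref{thm:ratio} immediately gives the protocol of Huang and Sellier.

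\begin{restatable}[{\cite[Theorem 8]{HS}}]{theorem}{communicationtheorem}\label{thm:communication}
For every $0<\varepsilon\le1$, there is a one-way protocol in which Alice sends $O(\mu(V)/\varepsilon)$ elements and Bob outputs a $3/2+\varepsilon$ approximation.
\end{restatable}

\paragraph*{Application to Random-Order Streams}

Here the elements of $V$ arrive once, in uniformly random order. As in~\cite{HS}, the algorithm knows $n=|V|$, and memory is measured in stored elements.

\begin{restatable}{theorem}{streamingtheorem}\label{thm:streaming}
For every $0<\varepsilon<1/4$, there is a one-pass algorithm for random-order streams that uses $O(\mu(V)\log(n)/\varepsilon^3)$ memory and outputs a common independent set of expected size at least $\mu(V)/(3/2+\varepsilon)$. The output is smaller than $\mu(V)/(3/2+\varepsilon)$ with probability at most $\exp(-\varepsilon^2\mu(V)/32)+n^{-3}$.
\end{restatable}

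This is~\cite[Theorem 9]{HS} with a factor $\log k$ removed from the memory bound, where $k$ is the smaller rank of the two matroids. That factor comes from guessing $\mu(V)$. We keep the two-phase scheme of Bernstein~\cite{Bernstein} used in~\cite{HS}, but avoid guessing by remembering the sparsifier that stayed unchanged the longest.

\paragraph*{Density-Based Decomposition and Principal Partitions}

As explained in~\cite{HS}, the decomposition is the principal partition of the matroid restricted to $H$; see the survey~\cite{Fuj09}. Our proofs work with the reciprocals of the densities. These form Fujishige's lexicographically optimal base~\cite{Fuj80}, and the two properties we need (Lemma~\ref{lem:level}) are classical. We include their short proof.

\paragraph*{Related Work}

For matchings, the guarantee of the EDCS is due to Bernstein and Stein~\cite{BS15,BS16}. Assadi and Bernstein~\cite{AB} gave the counting proof that~\cite{HS} generalizes, and sharper analyses appear in~\cite{Beh,ABR}. The ratio $3/2$ for one-way communication in bipartite graphs goes back to Goel, Kapralov, and Khanna~\cite{GKK}. For general matroids, Dudeja and Grilnberger~\cite{DG} build on the properties of the DCS to handle weights. We know of no earlier proof of Theorem~\ref{thm:hs} besides the original one.

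Several of our ingredients come from elsewhere. The convex function that sets our thresholds is a rescaling of $t/(2(\beta-t))$, which Bernstein and Stein~\cite{BS16} use in their analysis of the EDCS. Coupled thresholds are the standard way to round a fractional vertex cover of a bipartite graph. Hathcock, Jin, Patton, Sarkar, and Zlatin~\cite{HJPSZ} build dual solutions from level sets of densities, which they call water levels, to analyze online algorithms. Finally, the local search behind Theorem~\ref{thm:construction} and, up to one coefficient, its potential function are those of~\cite{HS}, which follows~\cite{AB}.

\section{Density-Based Decomposition}\label{sec:decomposition}

In this section $\M$ is a loopless matroid on $V$ with rank function $r$. We use the fact that $r$ is monotone and submodular, that is, $r(A\cup B)+r(A\cap B)\le r(A)+r(B)$. The \emph{span} of $A$ is $\spn(A)=\{v\in V: r(A\cup\{v\})=r(A)\}$. It has the same rank as $A$, and a set equal to its span is a \emph{flat}. For $x:V\to\mathbb{R}$ we write $x(A)=\sum_{v\in A}x(v)$.

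Fix $H\subseteq V$ and let $P_0=\emptyset$. As long as $P_{j-1}\ne H$, choose a nonempty set $U_j\subseteq H\setminus P_{j-1}$ that maximizes
\[d_j=\frac{|U_j|}{r(P_{j-1}\cup U_j)-r(P_{j-1})},\]
taking one of largest size, and put $P_j=P_{j-1}\cup U_j$. The sets $U_j$ form the \emph{density-based decomposition} of $H$. We record two observations.
\begin{itemize}
\item We have $H\cap\spn(P_j)=P_j$. For $j=0$ this holds because there are no loops. For $j\ge1$, any further element of $H\cap\spn(P_j)$ could be added to $U_j$ to increase $d_j$. In particular, no denominator above is zero.
\item We have $d_j\ge d_{j+1}$. Indeed, $U_j\cup U_{j+1}$ was a candidate at step $j$, and its ratio is a weighted average of $d_j$ and $d_{j+1}$.
\end{itemize}

\begin{definition}
The \emph{associated density} $\rho_H(v)$ of $v\in V$ is $d_j$ for the least $j$ with $v\in\spn(P_j)$, and is $0$ if $v\notin\spn(H)$. We also define
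\[x_H(v)=\begin{cases}1/\rho_H(v)&\text{if }v\in H,\\0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad F_H(t)=\{v\in V:\rho_H(v)\ge t\}\quad(t>0).\]
We call the sets $F_H(t)$ \emph{level sets}.
\end{definition}

By the first observation, $\rho_H$ equals $d_j>0$ on $U_j$. Note also that $\rho_H(v)$ depends only on the restriction of $\M$ to $H\cup\{v\}$. The next lemma is all that we use about the decomposition.

\begin{lemma}\label{lem:level}
For every $H\subseteq V$:
\begin{enumerate}[(i)]
\item $x_H(A)\le r(A)$ for every $A\subseteq V$;
\item every level set $F=F_H(t)$ is a flat, and $x_H(F)=r(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the maximality of $d_j$ and then by submodularity,
\[x_H(A\cap U_j)=\frac{|A\cap U_j|}{d_j}\le r\big(P_{j-1}\cup(A\cap U_j)\big)-r(P_{j-1})\le r(A\cap P_j)-r(A\cap P_{j-1}).\]
Summing over $j$ gives (i). For (ii), the $d_j$ are non-increasing, so $F=\spn(P_j)$ for some $j\ge0$. Hence $x_H(F)=x_H(P_j)=\sum_{i\le j}\big(r(P_i)-r(P_{i-1})\big)=r(F)$.
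\end{proof}

In particular, for every level set $F$ and every $C\subseteq V$,
\begin{equation}\label{eq:extend}
r(C\cup F)-r(C)\le r(F)-r(F\cap C)\le x_H(F)-x_H(F\cap C)=x_H(F\setminus C).
\end{equation}

To construct a DCS we need one more lemma, which plays no role in the proof of Theorem~\ref{thm:ratio}. Let $E(H)=\sum_{v\in H}\rho_H(v)$. Part (i) below also appears in~\cite{HS}; both parts are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:modify}
Let $u\in V\setminus H$ and $H^+=H\cup\{u\}$. Then:
\begin{enumerate}[(i)]
\item $\rho_{H^+}(u)\le\rho_H(u)+1$;
\item $2\rho_H(u)\le E(H^+)-E(H)\le2\rho_{H^+}(u)$.
\end{enumerate}
\end{lemma}

\section{Density-Constrained Subsets for Matroid Intersection}\label{sec:dcs}

We return to two matroids, whose ranks need not be equal. When $H$ is clear from the context, $\rho_l$ and $x_l$ denote the functions $\rho_H$ and $x_H$ of the matroid $\M_l$. We begin with the size bound of~\cite{HS}.

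\begin{proposition}\label{prop:size}
If $H$ has bounded density $\beta$, then $|H|\le\beta\mu(V)$.
\end{proposition}

\begin{proof}
Take a partition $(C_1,C_2)$ of $V$ with $r_1(C_1)+r_2(C_2)=\mu(V)$. Since $x_l\ge1/\beta$ on $H$, Lemma~\ref{lem:level}(i) gives $|H\cap C_l|\le\beta x_l(C_l)\le\beta r_l(C_l)$. Add the inequalities for $l=1,2$.
\end{proof}

A \emph{local improvement step} either inserts an $H$-underfull element into $H$, or deletes from $H$ an element with $\rho_1(v)+\rho_2(v)>\beta$. A set that admits no such step is a DCS. The following theorem is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:construction}
Let $\beta^->0$ and $\beta\ge\beta^-+5$. Every sequence of local improvement steps starting from $H=\emptyset$ has length at most $\beta^2\mu(V)$. In particular, a $(\beta,\beta^-)$-DCS exists.
\end{theorem}

We now prove the main result.

\ratiotheorem*

\begin{proof}
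Put
\[c=\frac{\beta}{\beta^-}-\frac12\qquad\text{and}\qquad g(t)=\frac{c\,t}{\beta-t}.\]
The function $g$ is an increasing convex bijection from $[0,\beta)$ to $[0,\infty)$, and $c$ is chosen so that $g(\beta^-/2)=1/2$. All associated densities lie in $[0,\beta)$: on $H$ the two densities are positive with sum at most $\beta$, and every nonzero density is attained on $H$. The two hypotheses now give
\begin{align}
g(\rho_1(v))+g(\rho_2(v))&\ge2g(\beta^-/2)=1&&\text{for }v\in V\setminus W,\label{eq:cover}\\
g(\rho_l(v))\,x_l(v)&=\frac{c}{\beta-\rho_l(v)}\le c\,x_{3-l}(v)&&\text{for }v\in H,\ l\in\{1,2\},\label{eq:cost}
\end{align}
where \eqref{eq:cover} uses the convexity and monotonicity of $g$.

By Theorem~\ref{thm:edmonds}, there is a partition $(C_1,C_2)$ of $W$ with $r_1(C_1)+r_2(C_2)=\mu(W)$. Draw $\theta_1$ uniformly from $(0,1)$, let $\theta_2=1-\theta_1$, and consider the level sets
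\[F_l=\{v\in V: g(\rho_l(v))\ge\theta_l\},\qquad l\in\{1,2\}.\]
By \eqref{eq:cover}, every element outside $W$ lies in $F_1$ or in $F_2$. So $C_1\cup F_1$ and $C_2\cup F_2$ together cover $V$, and Theorem~\ref{thm:edmonds} and \eqref{eq:extend} yield
\begin{equation}\label{eq:dual}
\mu(V)\le r_1(C_1\cup F_1)+r_2(C_2\cup F_2)\le\mu(W)+x_1(F_1\setminus C_1)+x_2(F_2\setminus C_2).
\end{equation}
An element $v$ lies in $F_l$ with probability at most $g(\rho_l(v))$. Moreover $x_l$ vanishes outside $H$, and $H\setminus C_l=H\cap C_{3-l}$. By \eqref{eq:cost} and Lemma~\ref{lem:level}(i),
\[\mathbb{E}\big[x_l(F_l\setminus C_l)\big]\le\sum_{v\in H\cap C_{3-l}}g(\rho_l(v))\,x_l(v)\le c\,x_{3-l}(C_{3-l})\le c\,r_{3-l}(C_{3-l}).\]
Taking expectations in \eqref{eq:dual} gives $\mu(V)\le(1+c)\,\mu(W)$.
\end{proof}

\begin{remark}
The usual extremal example for the EDCS shows that the constant in Theorem~\ref{thm:ratio} is attained whenever $\beta^-=2p$ and $\beta=p+q$ for integers $q\ge p\ge1$. For the two partition matroids of a bipartite graph, the associated densities of an edge are the degrees of its ends in $H$. Let $H$ consist of two disjoint copies of $K_{p,q}$. Form $W$ by attaching a pendant edge to each vertex of the two sides of size $p$, and form $V$ by adding a perfect matching between the two sides of size $q$. The hypotheses hold, $\mu(W)=2p$, and $\mu(V)=2p+q=(1/2+\beta/\beta^-)\,\mu(W)$.
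\end{remark}

\section{Application to One-Way Communication}\label{sec:communication}

\communicationtheorem*

\begin{proof}
Let $\beta^-=\lceil5/\varepsilon\rceil$ and $\beta=\beta^-+5$. Alice sends a $(\beta,\beta^-)$-DCS $H$ of the matroids restricted to $V_A$. It exists by Theorem~\ref{thm:construction} and has $O(\mu(V)/\varepsilon)$ elements by Proposition~\ref{prop:size}. Bob outputs a largest common independent subset of $W=H\cup V_B$. No element of $V_A$ is $H$-underfull, so Theorem~\ref{thm:ratio} gives $\mu(V)\le(3/2+\varepsilon)\,\mu(W)$.
\end{proof}

\section{Application to Random-Order Streams}\label{sec:streaming}

Let $v_1,\dots,v_n$ be the stream, and set
\[\delta=\varepsilon/8,\qquad m=\lfloor\delta n\rfloor,\qquad\beta^-=\lceil10/\varepsilon\rceil,\qquad\beta=\beta^-+5.\]
If $n<1/\delta$ we store the whole stream, so assume $n\ge1/\delta$. Algorithm~\ref{algo} performs local improvement steps on the first $m$ elements, with a fixed rule for choosing deletions. It then collects underfull elements from $\late=\{v_{m+1},\dots,v_n\}$.

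\begin{algorithm}[ht]
\caption{Matroid intersection in a random-order stream}\label{algo}
\begin{algorithmic}[1]
\State $H,H^*,X\gets\emptyset$;\quad $\mathit{run},\ell\gets1$
\For{$i=1,\dots,m$}
  \If{$v_i$ is $H$-underfull}
    \State add $v_i$ to $H$;\quad $\mathit{run}\gets1$
    \While{some $v\in H$ has $\rho_1(v)+\rho_2(v)>\beta$}
      \State delete $v$ from $H$
    \EndWhile
  \Else
    \State $\mathit{run}\gets\mathit{run}+1$
  \EndIf
  \If{$\mathit{run}>\ell$}
    \State $H^*\gets H$;\quad $\ell\gets\mathit{run}$
  \EndIf
\EndFor
\For{$i=m+1,\dots,n$}
  \If{$v_i$ is $H^*$-underfull and $|X|<10\,n\ln(n)/\ell$}
    \State add $v_i$ to $X$
  \EndIf
\EndFor
\State \Return a largest common independent subset of $H^*\cup X$
\end{algorithmic}
\end{algorithm}

Let $H_i$ be the set $H$ after $i$ elements have been processed; it has bounded density $\beta$. The insertions cut the sequence $H_0,\dots,H_m$ into \emph{runs} of equal sets. At the end of the first loop, $H^*$ is the set of a longest run, and $\ell$ is the number of terms in that run.

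\begin{lemma}\label{lem:stream}
Algorithm~\ref{algo} uses $O(\mu(V)\log(n)/\varepsilon^3)$ memory. With probability at least $1-n^{-3}$, the set $X$ contains every $H^*$-underfull element of $\late$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:construction} there are at most $\beta^2\mu(V)+1$ runs, so $\ell\ge\delta n/(\beta^2\mu(V)+1)$. Hence $|X|=O(\mu(V)\log(n)/\varepsilon^3)$. By Proposition~\ref{prop:size}, $H$ and $H^*$ never have more than $\beta\mu(V)+1$ elements.

Let $Y_i$ be the set of $H_i$-underfull elements among $v_{i+1},\dots,v_n$. This set is determined by $v_1,\dots,v_i$. For $i\ge0$ and $2\le j\le m+1-i$, call the pair $(i,j)$ \emph{bad} if $|Y_i|>10\,n\ln(n)/j$ and none of $v_{i+1},\dots,v_{i+j-1}$ lies in $Y_i$. Conditioning on $v_1,\dots,v_i$ shows that this has probability at most
\[\exp\Big(-\frac{10\ln n}{j}\,(j-1)\Big)\le n^{-5}.\]
There are at most $n^2$ pairs, so with probability at least $1-n^{-3}$ none is bad. In that case, let the run of $H^*$ start at $H_i$. Then $|Y_i|\le10\,n\ln(n)/\ell$: this is trivial if $\ell=1$, and otherwise it holds because $(i,\ell)$ is not bad. So the bound on $|X|$ never causes an underfull element to be rejected.
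\end{proof}

\streamingtheorem*

\begin{proof}
Fix an optimal solution $O$ and let $Z=|O\cap\late|$. When the event of Lemma~\ref{lem:stream} occurs, we apply Theorem~\ref{thm:ratio} on the ground set $H^*\cup\late$, with $W=H^*\cup X$. It shows that the output has size at least $Z/(3/2+\varepsilon/2)$.

The variable $Z$ counts the late positions among $\mu(V)$ positions sampled without replacement, so $\mathbb{E}[Z]\ge(1-\delta)\mu(V)$. Since $Z\le\mu(V)$ and $n^{-3}\le\delta$, the expected size of the output is at least
\[\frac{(1-2\delta)\,\mu(V)}{3/2+\varepsilon/2}\ge\frac{\mu(V)}{3/2+\varepsilon}.\]
The last inequality holds because $(1-\varepsilon/4)(3/2+\varepsilon)\ge3/2+\varepsilon/2$ for $\varepsilon\le1/2$.

For the tail bound we use Hoeffding's inequality~\cite[Section 6]{Hoeffding}: a sum of $s$ values sampled without replacement from a population in $[0,1]$ falls below its mean by $\lambda s$ or more with probability at most $\exp(-2\lambda^2s)$. Thus $Z\ge(1-2\delta)\mu(V)$ except with probability $\exp(-2\delta^2\mu(V))=\exp(-\varepsilon^2\mu(V)/32)$. A union bound with Lemma~\ref{lem:stream} completes the proof.
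\end{proof}

\appendix

\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:modify}]
(i) Let $s=\rho_H(u)$ and $t=\rho_{H^+}(u)$, and assume $t>s$. Put
\[F=\{v:\rho_H(v)>s\},\qquad G=F_{H^+}(t),\qquad D=G\setminus F,\qquad d=r(F\cup G)-r(F).\]
As $\rho_H$ takes finitely many values, $F$ is a level set for $H$, and hence a flat. Since $u\in G\setminus F$, we have $d\ge1$. By Lemma~\ref{lem:level} and submodularity,
\begin{align*}
x_H(D)&=x_H(F\cup G)-x_H(F)\le d,\\
x_{H^+}(D)&=x_{H^+}(G)-x_{H^+}(F\cap G)\ge r(G)-r(F\cap G)\ge d.
\end{align*}
On $D$ we have $\rho_H\le s$ and $\rho_{H^+}\ge t$. Therefore
\[td\le t\,x_{H^+}(D)\le|D\cap H^+|=|D\cap H|+1\le s\,x_H(D)+1\le sd+1,\]
and so $t\le s+1$.

(ii) Let $A,B\subseteq V$. Lemma~\ref{lem:level} gives $x_B(F_A(t))\le r(F_A(t))=x_A(F_A(t))$ for all $t>0$. Multiplying by $2t$ and integrating over $t>0$, we obtain $\sum_{v\in B}\rho_A(v)^2/\rho_B(v)\le E(A)$. Since $2a\le a^2/b+b$ for $b>0$, it follows that
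\[2\sum_{v\in B}\rho_A(v)\le E(A)+E(B).\]
For $(A,B)=(H,H^+)$ the left side is $2E(H)+2\rho_H(u)$, which gives the lower bound. For $(A,B)=(H^+,H)$ it is $2E(H^+)-2\rho_{H^+}(u)$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $K=\beta+\beta^-$, let $E_l$ be the function $E$ of the matroid $\M_l$, and define
\[\Phi(H)=K|H|-E_1(H)-E_2(H)=\sum_{v\in H}\big(K-\rho_1(v)-\rho_2(v)\big).\]
Consider a step involving an element $u$, and let $\sigma$ be the value of $\rho_1(u)+\rho_2(u)$ just before it. We combine the two parts of Lemma~\ref{lem:modify}.
\begin{itemize}
\item An insertion has $\sigma<\beta^-$ and increases $E_1+E_2$ by at most $2\sigma+4$. So $\Phi$ gains at least $K-2\sigma-4>\beta-\beta^--4$.
\item A deletion has $\sigma>\beta$ and decreases $E_1+E_2$ by at least $2\sigma-4$. So $\Phi$ gains at least $2\sigma-4-K>\beta-\beta^--4$.
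\end{itemize}
Thus every step increases $\Phi$ by at least $1$, and $\Phi(\emptyset)=0$.

To bound $\Phi$, take a partition $(C_1,C_2)$ of $V$ with $r_1(C_1)+r_2(C_2)=\mu(V)$. The term of an element $v\in H\cap C_l$ is at most $K-\rho_l(v)\le K^2/(4\rho_l(v))\le\beta^2x_l(v)$. By Lemma~\ref{lem:level}(i), every $H$ satisfies $\Phi(H)\le\beta^2\big(x_1(C_1)+x_2(C_2)\big)\le\beta^2\mu(V)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S.~Assadi and A.~Bernstein. Towards a unified theory of sparsification for matching problems. In \emph{SOSA}, 2019. arXiv:1811.02009.

\bibitem{ABR} A.~Azarmehr, S.~Behnezhad, and M.~Roghani. Bipartite matching in massive graphs: a tight analysis of EDCS. arXiv:2406.07630, 2024.

\bibitem{Beh} S.~Behnezhad. Improved analysis of EDCS via Gallai-Edmonds decomposition. arXiv:2110.05746, 2021.

\bibitem{Bernstein} A.~Bernstein. Improved bounds for matching in random-order streams. In \emph{ICALP}, 2020. arXiv:2005.00417.

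\bibitem{BS15} A.~Bernstein and C.~Stein. Fully dynamic matching in bipartite graphs. In \emph{ICALP}, 2015.

\bibitem{BS16} A.~Bernstein and C.~Stein. Faster fully dynamic matchings with small approximation ratios. In \emph{SODA}, 2016.

\bibitem{DG} A.~Dudeja and M.~Grilnberger. A weighted-to-unweighted reduction for matroid intersection. arXiv:2602.15702, 2026.

\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{Fuj80} S.~Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research}, 5(2):186--196, 1980.

\bibitem{Fuj09} S.~Fujishige. Theory of principal partitions revisited. In \emph{Research Trends in Combinatorial Optimization}, pages 127--162. Springer, 2009.

\bibitem{GKK} A.~Goel, M.~Kapralov, and S.~Khanna. On the communication and streaming complexity of maximum bipartite matching. In \emph{SODA}, 2012.

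\bibitem{HJPSZ} D.~Hathcock, B.~Jin, K.~Patton, S.~Sarkar, and M.~Zlatin. The online submodular assignment problem. arXiv:2412.03826, 2024.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{HS} C.-C.~Huang and F.~Sellier. Robust sparsification for matroid intersection with applications. In \emph{SODA}, 2024. Theorem numbers refer to arXiv:2310.16827.

\end{thebibliography}

\end{document}
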